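\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Brill-Noether loci of maximal dimension]{Brill-Noether loci of maximal dimension on open sets of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim, Payne, and Potashnik found an open set of metric graphs of genus 4 without separating edges on which $W^1_3$ has dimension one, the largest value allowed by the Martens inequality $\dim W^r_d\leq d-2r$. We show that, for $r\geq1$ and $2r\leq d\leq g+r-2$, the value $d-2r$ is attained on an open set of genus $g$ graphs without separating edges if and only if $g\leq 3(d-2r)+1$. This includes every such case with nonnegative Brill-Noether number. In larger genus, the smallest value of $d-\dim W^r_d$ on such an open set has order $r\log(2g/d)$. We also find all triples $(g,r,d)$ for which $\dim W^r_d$ is upper semicontinuous.
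\end{abstract}

\maketitle

\section{Introduction}

Divisors on metric graphs satisfy a Riemann-Roch Theorem and have an Abel-Jacobi theory \cite{BN,GK,MZ}, and suitable chains of loops also satisfy the Brill-Noether Theorem \cite{CDPR}. For a metric graph $\Gamma$ of genus $g$, let
\[
W^r_d(\Gamma)\subset\Pic_d(\Gamma)
\]
be the \textbf{Brill-Noether locus} of classes of degree $d$ and rank at least $r$. It is a polyhedral set \cite{LPP}, and its expected dimension is $\rho(g,r,d)=g-(r+1)(g-d+r)$. If $r=0$ or $g-d+r\leq1$, then its dimension does not depend on $\Gamma$. In the other cases, a nonempty Brill-Noether locus satisfies the Martens inequality
\[
\dim W^r_d(\Gamma)\leq d-2r,
\]
which Jensen and Len proved for metric graphs \cite[Theorem~A.1]{Len}; see Lemma~\ref{lem:martens}.

In contrast with algebraic curves, excess dimension can persist on open subsets of the moduli space of metric graphs. Trees with loops at their leaves give easy examples, and further examples with separating edges or vertices appear in \cite{KKW,Os}. Lim, Payne, and Potashnik showed that separating edges are not needed. They found an open set of genus 4 graphs without separating edges on which $W^1_3$ has dimension one, although $\rho(4,1,3)=0$ \cite[Theorem~1.2]{LPP}. Jensen then showed that $W^2_7$ is nonempty for every metric on the Heawood graph, which is 3-connected of genus 8, although $\rho(8,2,7)=-1$ \cite{Je}.

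The genus 4 example attains the Martens bound. Our main result says exactly when this is possible. Open sets are assumed nonempty throughout.

\begin{thm}\label{thm:main}
Let $r\geq1$ and $2r\leq d\leq g+r-2$. The moduli space of metric graphs of genus $g$ has an open subset consisting of graphs $\Gamma$ without separating edges with $\dim W^r_d(\Gamma)=d-2r$ if and only if
\[
g\leq 3(d-2r)+1.
\]
\end{thm}

\noindent The triple $(4,1,3)$ is the smallest one in this range, and it lies on the boundary. For $(8,2,7)$ we get an open set on which $W^2_7$ has dimension three. If $s=g-d+r\geq2$ and $\rho\geq0$, then $2g+1\geq 2(r+1)s+1\geq3(r+s)$, which is equivalent to the inequality in the theorem. This settles the classical range.

\begin{cor}
Suppose $r\geq1$, $g-d+r\geq2$, and $\rho(g,r,d)\geq0$. Then
\[
\dim W^r_d=\rho(g,r,d)+r(g-d+r-1)
\]
on an open set of graphs without separating edges, and no metric graph of genus $g$ gives a larger value.
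\end{cor}

When $g$ is large compared with $d$, the absence of separating edges forces a logarithmic improvement of the Martens inequality. We call a metric graph \textbf{generic} if it is trivalent, has no separating edges, and has edge lengths that are linearly independent over $\QQ$. Every open set of graphs without separating edges contains a generic graph.

\begin{thm}\label{thm:log}
Let $r\geq1$ and $2r\leq d\leq g$, and put $\ell=\log_2(2g/d)$.
\begin{enumerate}
\item If $\Gamma$ is generic of genus $g$, then $W^r_d(\Gamma)$ is empty or has dimension at most $d-r\ell/6$.
\item If $d\geq14r\ell$, then $\dim W^r_d\geq d-7r\ell$ on an open set of $3$-connected trivalent graphs of genus $g$.
\end{enumerate}
\end{thm}

\noindent This theorem is sharp only up to the constants. Propositions~\ref{prop:lower} and~\ref{prop:upper} are more precise. For an integer $k$, an open set without separating edges on which $\dim W^r_d\geq d-kr\geq 0$ exists if $g\leq(2^k-1)(d-kr)$, and exists only if $g\leq21(2k+1)4^kd$. We have not closed the gap between the bases 2 and 4.

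Lim, Payne, and Potashnik also proved that $\dim W^1_3$ is not upper semicontinuous in genus 4 \cite[Theorem~1.1]{LPP}. We determine all cases in which this happens.

\begin{thm}\label{thm:semicont}
The function $\dim W^r_d$ fails to be upper semicontinuous on the moduli space of metric graphs of genus $g$ if and only if $r\geq1$ and $2r<d\leq g+r-2$.
\end{thm}

\begin{rem}
The Brill-Noether rank $w^r_d$ of \cite{LPP} behaves differently. For $0<2r\leq d\leq g+r-3$, it equals $d-2r$ only on hyperelliptic graphs. This was proved by Coppens for chains of loops \cite{Co} and by Capobianco and Zheng in general \cite{CZ}.
\end{rem}

\section{Preliminaries}

We use the standard theory of divisors on metric graphs, for which see \cite{GK,MZ,BF,HMY}.

\subsection{Divisors and rational functions}
A \textbf{rational function} is a piecewise linear function with integer slopes. Its order at a point is the sum of its \emph{outgoing} slopes. We refer to the points of an effective divisor as \textbf{chips}, so adding $\divisor f$ moves chips toward smaller values of $f$. The complete linear series $|D|$ is compact and connected, and the functions $f$ with $D+\divisor f\geq0$ are closed under pointwise maximum. If $D$ is effective, their slopes are bounded in absolute value by $\deg D$. We write $K$ for the canonical divisor.

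A finite set that meets every cycle in at least two points is \textbf{rank determining}; see \cite{Luo} and the proof of \cite[Proposition~2.1]{Je}. This means that, to prove $r(D)\geq r$, it suffices to check that $|D-E|$ is nonempty for the effective divisors $E$ of degree $r$ supported on this set.

\begin{lem}\label{lem:max}
Let $P$ be a sum of distinct points in the interiors of edges of a metric graph $M$, with connected complement, and let $y$ be a point of this complement. If $P+\divisor f$ is effective away from $y$, then $f$ attains its maximum at $y$. In particular, $|P|=\{P\}$.
\end{lem}

\begin{proof}
Suppose the locus $A$ where $f$ is maximal does not contain $y$. The order of $f$ is negative at each boundary point of $A$, so these points belong to $P$. None of them is isolated in $A$, because the order there would be at most $-2$. Hence $A\smallsetminus P$ is a nonempty, proper, open and closed subset of $M\smallsetminus P$, which is impossible.
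\end{proof}

\begin{lem}\label{lem:extend}
Let $\Gamma$ be obtained from $\Gamma'$ by adding an edge $e$ from $y$ to $y'$, and let $p\in e$. Suppose $f$ is a rational function on $\Gamma'$ and $t=f(y)-f(y')$ satisfies $0\leq t\leq\dist_e(p,y')$. Then $f$ has an extension to $\Gamma$ with divisor $\divisor_{\Gamma'}f-p+p'$, where $p'$ is obtained by moving $p$ a distance $t$ toward $y'$.
\end{lem}

\begin{proof}
Use slope $-1$ from $p$ to $p'$ and slope zero on the rest of $e$.
\end{proof}

\subsection{Edge vectors}
The universal cover of $\Pic_d(\Gamma)$ is an affine space over the dual $\Omega^*$ of $H_1(\Gamma,\RR)$. When a chip moves along an edge $e$, the divisor class moves in the direction $[e]\in\Omega^*$, the functional that takes a cycle to its coefficient on $e$. These vectors are defined up to sign. They span $\Omega^*$, and with suitable signs those at any vertex sum to zero.

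For a set $X$ of edges, let $\Gamma\smallsetminus X$ be the graph obtained by deleting their interiors. The quotient of $\Omega^*$ by the span of $X$ is dual to $H_1(\Gamma\smallsetminus X,\RR)$. Thus $X$ is independent exactly when $\Gamma\smallsetminus X$ is connected, and $[e]$ is in the span of $X$ exactly when $e$ lies on no cycle of $\Gamma\smallsetminus X$.

For a divisor $D$, let $V(D)\subset\Omega^*$ be the span of the edges whose interiors meet the support of $D$. For a subspace $T\subset\Omega^*$, we say that $D$ is \textbf{$T$-general} if $T\subset V(D')$ for all $D'\in|D|$.

\begin{lem}\label{lem:general}
Let $\sigma$ be a polytope of divisor classes with tangent space $T$. Outside finitely many polytopes of smaller dimension, every class in $\sigma$ is $T$-general.
\end{lem}

\begin{proof}
Sort the effective divisors $D'$ of the given degree into finitely many types, by their number of chips at each vertex and in each open edge. The classes of one type lie in the image of a polytope parallel to $V(D')$. If $T\not\subset V(D')$, this image meets $\sigma$ in smaller dimension.
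\end{proof}

We include a proof of the Martens inequality in the range that we need.

\begin{lem}\label{lem:martens}
If $r\geq0$, $d\leq g+r-1$, and $W^r_d(\Gamma)$ is nonempty, then $\dim W^r_d(\Gamma)\leq d-2r$.
\end{lem}

\begin{proof}
Take a polytope of dimension $m$ in $W^r_d(\Gamma)$, and $j=\min\{r,g-m\}$ edges that are independent modulo its tangent space. Subtracting a variable point on each of these edges, and $r-j$ fixed points, gives a family of effective classes of degree $d-r$ and dimension $m+j$. Hence $m+j\leq d-r<g$, so $j=r$ and $m\leq d-2r$.
\end{proof}

Independence of the edge lengths is used only through the following lemma.

\begin{lem}\label{lem:generic}
Let $\Gamma$ be generic and $D'=D+\divisor f$. If $f$ is not constant on an edge $e$, then $[e]\in V(D)+V(D')$.
\end{lem}

\begin{proof}
Otherwise $e$ lies on a cycle whose open edges miss the supports of $D$ and $D'$. The function $f$ is linear on each edge of this cycle, and its total change around the cycle is zero. The slopes are integers and the lengths are independent over $\QQ$, so all of these slopes vanish.
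\end{proof}

\section{Pairs of trees joined by loops}

In this section we construct the open sets in Theorem~\ref{thm:main}. Put $m=d-2r$, and assume $g\leq3m+1$. The hypotheses of the theorem give $g\geq m+3$, so $m\geq1$.

Let $A$ be a tree with leaves $x_0,\ldots,x_m$ whose other vertices are trivalent, and let $A'$ be a copy with leaves $x'_0,\ldots,x'_m$. By a \textbf{loop} joining two vertices we mean a pair of edges between them. Join $x_0$ to $x_0'$ by a loop $L_0$. For $1\leq i\leq m$, join $x_i$ to a new vertex $y_i$ by a loop $L_i$, and join $x_i'$ to a new vertex $y_i'$ by a loop $L_i'$. Call the result $\Gamma'$, and form $\Gamma$ by adding an edge $e_i$ from $y_i$ to $y_i'$ for each $i\geq1$. The figure shows the case $m=2$.

\begin{center}
\begin{picture}(300,118)
\put(20,55){\line(5,4){50}}\put(20,55){\line(1,0){50}}\put(20,55){\line(5,-4){50}}
\put(280,55){\line(-5,4){50}}\put(280,55){\line(-1,0){50}}\put(280,55){\line(-5,-4){50}}
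\qbezier(70,95)(150,125)(230,95)\qbezier(70,95)(150,65)(230,95)
\qbezier(70,55)(95,80)(120,55)\qbezier(70,55)(95,30)(120,55)
\qbezier(180,55)(205,80)(230,55)\qbezier(180,55)(205,30)(230,55)
\qbezier(70,15)(95,40)(120,15)\qbezier(70,15)(95,-10)(120,15)
\qbezier(180,15)(205,40)(230,15)\qbezier(180,15)(205,-10)(230,15)
\put(120,55){\line(1,0){60}}\put(120,15){\line(1,0){60}}
\multiput(70,15)(0,40){3}{\circle*{4}}\multiput(230,15)(0,40){3}{\circle*{4}}
\multiput(120,15)(0,40){2}{\circle*{4}}\multiput(180,15)(0,40){2}{\circle*{4}}
\put(20,55){\circle*{4}}\put(280,55){\circle*{4}}
\put(5,52){$A$}\put(286,52){$A'$}\put(58,101){$x_0$}\put(232,101){$x_0'$}
\put(145,92){$L_0$}\put(89,52){$L_1$}\put(199,52){$L_1'$}
\put(89,12){$L_2$}\put(199,12){$L_2'$}\put(146,60){$e_1$}\put(146,20){$e_2$}
\end{picture}
\end{center}

\noindent This graph has genus $3m+1$. To get genus $g$, delete one edge from each of $3m+1-g$ of the loops, and keep the same names for what remains. The result has no separating edges, and it is trivalent once the 2-valent vertices are suppressed.

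Fix a small $\delta>0$. Let the edges in the loops be shorter than $\delta$, and let all other edges have length within $\delta$ of 1. These conditions define an open set in the moduli space.

\begin{prop}\label{prop:pairs}
If $\delta$ is sufficiently small, then $\dim W^r_d(\Gamma)=m$.
\end{prop}

\begin{proof}
Let $p_i\in e_i$ be within $\delta$ of the midpoint, and put
\[
D=r(x_0+x_0')+p_1+\cdots+p_m.
\]
The edges $e_i$ are independent, so these classes form a family of dimension $m$. By Lemma~\ref{lem:martens}, it suffices to prove $r(D)\geq r$. The endpoints of the loops form a rank determining set. Let $E$ be an effective divisor of degree $r$ supported on them, with degrees $a_0$, $a_i$, and $a_i'$ on $L_0$, $L_i$, and $L_i'$. Put $b_i=a_i+a_i'$.

We first work on $\Gamma'$, where all edges of $A$ and $A'$ are separating. Moving chips along the two trees gives a function $f$, constant on each loop, with
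\[
r(x_0+x_0')+\divisor f=a_0(x_0+x_0')+\sum_{i\geq1}b_i(x_i+x_i').
\]
The slopes of $f$ on corresponding edges of $A$ and $A'$ agree, so $f(y_i)-f(y_i')=O(\delta)$. Here the implied constants depend only on $r$ and $m$.

Borrow a chip at $y_i$ if $a_i>0=a_i'$, and borrow one at $y_i'$ if $a_i'>0=a_i$. Now every loop that meets the support of $E$ carries more chips than the degree of $E$ on it. By Riemann-Roch on that loop, its chips can be moved within it so as to contain the corresponding part of $E$. The function that does this varies by $O(\delta)$, and it extends to $\Gamma'$ so as to be locally constant off the loop. After adding these functions to $f$, we still have $f(y_i)-f(y_i')=O(\delta)$.

Suppose a chip was borrowed at $y_i$. Then the $b_i>0$ chips at $x_i'$ are unused. Moving one of them a distance $t$ back along the adjacent edge of $A'$ raises $f$ by $t$ on $L_i'$, and does not change $f$ on any other loop. Choose $t=\frac12+O(\delta)$ so that $f(y_i')-f(y_i)=\dist(p_i,y_i)$. The extension over $e_i$ in Lemma~\ref{lem:extend} then moves $p_i$ to $y_i$, which repays the borrowed chip. A chip borrowed at $y_i'$ is repaid symmetrically. Over each remaining edge $e_i$, the extension moves $p_i$ by $O(\delta)$. We obtain $D+\divisor f\geq E$ on $\Gamma$, as required.
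\end{proof}

\section{The bound on the genus}

We now prove the other half of Theorem~\ref{thm:main}. Let $\Gamma$ be generic, and suppose $\dim W^r_d(\Gamma)=m=d-2r$. Put
\[
s=g-d+r\geq2,\qquad h=g-m=r+s.
\]
We must show that $h\leq2m+1$. Replacing $D$ by $K-D$ exchanges $r$ with $s-1$ and preserves $m$, so we may assume $r\leq s-1$. We will find $h$ disjoint cycles in $\Gamma$, and then count the chips that lie between them.

\subsection{Disjoint cycles}
Let $\sigma\subset W^r_d(\Gamma)$ be a polytope of dimension $m$, with tangent space $T$. Call a set $I$ of edges \textbf{free} if it is independent in the $h$-dimensional space $\Omega^*/T$, and let $T_I$ be the span of $T$ and $I$. Choose a class $[D]\in\sigma$ and an interior point $q_e$ on each edge $e$, and write $q_I=\sum_{e\in I}q_e$. By Lemma~\ref{lem:general}, we can make these choices so that $D-q_I$ and $K-D-q_I$ are $T_I$-general for every free set $I$.

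Suppose $I$ is free of size $r$. Then $D-q_I$ is equivalent to an effective divisor of degree $m+r=\dim T_I$. So there is a divisor $D_I\in|D|$ that consists of $q_I$ and one interior chip on each of $m+r$ edges forming a basis of $T_I$. The analogous statement holds for $K-D$ and free sets of size $s-1$.

Suppose next that $I$ is free of size $r-1$. Then $F=D-q_I$ has positive rank and degree $\dim T_I+2$. By Lemma~\ref{lem:max}, no divisor $F'\in|F|$ has $\dim V(F')=\deg F$. Therefore
\begin{equation}\label{eq:pencil}
T_I\subset V(F')\quad\text{and}\quad\dim V(F')\leq\dim T_I+1\qquad\text{for all }F'\in|F|.
\end{equation}
If $[e]\notin T_I$, then any $F'\in|F|$ that contains an interior point of $e$ has $V(F')=T_I+\RR[e]$. Let this point tend to an endpoint $z$ of $e$. By compactness,
\begin{equation}\label{eq:limit}
\text{some $F'\in|F|$ contains $z$ and has $V(F')\subset T_I+\RR[e]$.}
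\end{equation}

\begin{lem}\label{lem:cycles}
The edges $e$ with $[e]\notin T$ form $h$ disjoint cycles $C_1,\ldots,C_h$, and these cycles are a basis for the annihilator of $T$.
\end{lem}

\begin{proof}
We first show that the three edges $e_1,e_2,e_3$ at a vertex $z$ span at most a line in $\Omega^*/T$. If not, then any two of them are independent there. Since $h\geq r+2$, we can extend $\{e_1,e_2\}$ to a free set by adding an edge $e$ and a set $I$ of $r-1$ further edges. Put $F=D_{I\cup\{e\}}-q_I$. It has no chips at vertices, and $V(F)=T_I+\RR[e]$.

For $j=1,2$, use \eqref{eq:limit} to choose $F_j=F+\divisor f_j$ containing $z$, with $V(F_j)\subset T_I+\RR[e_j]$ and $f_j(z)=0$. By Lemma~\ref{lem:generic}, $f_j$ is constant on the two edges at $z$ other than $e_j$. Its order at $z$ is positive, so it increases from $z$ along $e_j$. Hence $f=\max\{f_1,f_2\}$ is nonconstant on both $e_1$ and $e_2$. Then $V(F)+V(F+\divisor f)$ contains $T_I$, $[e]$, $[e_1]$, and $[e_2]$, which contradicts \eqref{eq:pencil}.

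Let $C$ be the subgraph formed by the edges with $[e]\notin T$. We have shown that each component of $C$ spans a line in $\Omega^*/T$. Given a component, choose a free set $I$ of size $r$ whose span misses this line. Then $T_I$ is spanned by the edges that carry $D_I$, and none of them is in the component. So every cycle in the component annihilates $T$. Conversely, a homology class that annihilates $T$ is supported on $C$. Thus $\Omega^*/T$ is dual to $H_1(C,\RR)$. Each component of $C$ therefore has genus one and no separating edges, and there are $h$ components.
\end{proof}

Choose one edge in each $C_i$. In this way we regard subsets of $\{1,\ldots,h\}$ as free sets.

\begin{lem}\label{lem:extra}
Let $I\subset\{1,\ldots,h\}$ have size $r-1$. There is a divisor $F_0\in|D-q_I|$ with $V(F_0)=T_I$. If $M$ is a component of the graph obtained by deleting the open edges of $C_i$ for all $i\notin I$, then the degree of $F_0$ on $M$ is greater than the genus of $M$.
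\end{lem}

\begin{proof}
By \eqref{eq:pencil}, for each subspace $V\neq T_I$ the divisors $F'$ with $V(F')=V$ form a relatively open, possibly empty, subset of $|D-q_I|$. These subsets are disjoint, and at least two are nonempty. They cannot cover the connected space $|D-q_I|$, so $F_0$ exists.

Let $X$ be the set of edges with an interior chip of $F_0$. The cycles $C_i$ with $i\notin I$ lie in $\Gamma\smallsetminus X$, while no edge of $M$ lies on a cycle of $\Gamma\smallsetminus X$. In particular, $M\smallsetminus X$ is a forest. Suppose the degree of $F_0$ on $M$ is at most the genus of $M$. Then $M\smallsetminus X$ is a spanning tree of $M$, and the chips on $M$ are single interior points of the other edges.

Call a vertex of $M$ a terminal if it lies on some $C_i$ with $i\notin I$. There are at least two terminals, since $\Gamma$ has no separating edges. Distinct terminals lie on distinct cycles, since otherwise the path between them in $M\smallsetminus X$ would be part of a cycle of $\Gamma\smallsetminus X$. After renumbering, let $z_1\in C_1$ and $z_2\in C_2$ be terminals.

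For $j=1,2$, apply \eqref{eq:limit} to an edge of $C_j$ at $z_j$, obtaining a divisor $F_0+\divisor f_j$ that contains $z_j$. By Lemma~\ref{lem:generic}, $f_j$ is constant on $C_i$ for $i\notin I\cup\{j\}$. Hence Lemma~\ref{lem:max} applies on $M$, and shows that $f_j|_M$ is maximal at $z_j$. The order of $f_j$ at $z_j$ is positive, so $f_j$ increases from $z_j$ along an edge of $C_j$.

Normalize so that $f_1(z_1)=f_2(z_1)=0$. Then $f_2$ vanishes on $C_1$, and $f_1$ is constant on $C_2$ with value $f_1(z_2)\leq0\leq f_2(z_2)$. Thus $\max\{f_1,f_2\}$ is nonconstant on both $C_1$ and $C_2$. By Lemma~\ref{lem:generic}, this contradicts \eqref{eq:pencil}.
\end{proof}

\subsection{An auxiliary graph}
Choose a vertex $y_i$ on each $C_i$, and delete the two open edges of $C_i$ at $y_i$. Let $\Lambda$ be the graph whose vertices are the components of what remains. Its edges are labeled $1,\ldots,h$, and edge $i$ joins the component of $y_i$ to the component that contains the other vertices of $C_i$. The graph $\Lambda$ is connected. It has no separating edges, because if edge $i$ were separating then the third edge at $y_i$ would separate $\Gamma$.

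Let $\nu$ be the number of vertices of $\Lambda$, and let $\gamma(u)$ be the genus of the component $u$. For a set $S$ of vertices of $\Lambda$, let $\mu(S)$ be the number of edges that meet $S$, and let $\Gamma_S$ be the subgraph of $\Gamma$ induced on the vertices of these components. Other functions on vertices are extended to sets by summation. Counting cycles gives
\begin{equation}\label{eq:genus}
m=h-\nu+1+\sum_u\gamma(u).
\end{equation}

Say that a divisor \textbf{avoids} $i$ if its support misses the open edges of $C_i$. For example, $D_I$ avoids every $i\notin I$. For each $i$, choose a divisor $D+\divisor f_i$ that avoids $i$. The cycles are disjoint, so there is a rational function $f$ that agrees with $f_i$ on $C_i$ for all $i$. Then $D_0=D+\divisor f$ avoids every $i$, although it need not be effective. Let $n(u)$ be the degree of $D_0$ on $u$.

If $D'\sim D$ avoids $i$, then the function relating $D'$ to $D_0$ is constant on $C_i$, by Lemma~\ref{lem:generic}. Hence $D'$ has degree $n(S)$ on $\Gamma_S$ whenever it avoids all edges of $\Lambda$ that leave $S$.

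\begin{lem}\label{lem:count}
Let $S$ be a nonempty set of vertices of $\Lambda$.
\begin{enumerate}
\item If $\mu(S)\leq r+1$, then no edge has both ends in $S$, and $n(S)=\gamma(S)+\mu(S)-|S|$.
\item Suppose there are $r-1$ edges of which $j$ have both ends in $S$ and the rest do not meet $S$. Then $n(S)\geq2j+1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), at least $s-1\geq r$ edges do not meet $S$. Let $I$ consist of $r$ of them. The $n(S)$ chips of $D_I$ on $\Gamma_S$ lie on independent edges, none of which is in a cycle $C_i$. Collapse all vertices of $\Gamma$ outside $\Gamma_S$, and the edges between them, to a point. The resulting graph has genus $\gamma(S)+2\mu(S)-|S|$. After the $n(S)$ edges are deleted, it is still connected, and the $C_i$ give $\mu(S)$ independent cycles in it. Therefore
\[
n(S)\leq\gamma(S)+\mu(S)-|S|.
\]
Define $D_0'$ and $n'$ in the same way from $K-D$. Using $s-1$ edges, we get the same bound for $n'(S)$.

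The divisors $D_0+D_0'$ and $K$ are equivalent and avoid every $i$. So $n(u)+n'(u)$ is the number of vertices of $\Gamma$ in $u$, which is $2\gamma(u)-2+2\val(u)$. If $c$ edges have both ends in $S$, then summing over $S$ gives
\[
n(S)+n'(S)=2\big(\gamma(S)+\mu(S)-|S|\big)+2c.
\]
Thus $c=0$, and both bounds are equalities.

For (2), let $I$ be the given set of edges, and take $F_0$ as in Lemma~\ref{lem:extra}. The divisor $F_0+q_I$ has degree $n(S)$ on $\Gamma_S$. The subgraph $\Gamma_S$ contains at least one of the components $M$, and those that it contains have total genus at least $j$. Hence it carries at least $j+1$ chips of $F_0$, as well as $j$ chips of $q_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pairs}, it remains to rule out $h\geq2m+2$ in the situation above. Assume this inequality, and put $x(u)=n(u)-1$. Since $\sum n(u)=m+2r$, equation \eqref{eq:genus} gives
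\begin{equation}\label{eq:sums}
\sum_u\big(x(u)+\gamma(u)\big)\leq2r-3\qquad\text{and}\qquad h\leq2\nu-4.
\end{equation}
If $r=1$, then Lemma~\ref{lem:count}(2) gives $x(u)\geq0$ for all $u$, which is a contradiction. So let $r\geq2$. Every vertex of $\Lambda$ has valence at least two, and Lemma~\ref{lem:count}(1) has the following consequences.
\begin{enumerate}
\item[(a)] If $\val(u)\leq r+1$, then $x(u)=\val(u)-2+\gamma(u)$.
\item[(b)] The valences of the one or two endpoints of any edge sum to at least $r+3$.
\end{enumerate}

\medskip
\noindent\emph{Step 1: Every vertex $u$ has $\mu(\{u\})\leq s$.} Otherwise the number $t$ of edges that miss $u$ is at most $r-1$, and
\[
\sum_{u'\neq u}\big(\val(u')-2\big)\leq h+t-2(\nu-1)\leq t-2\leq r-3.
\]
The terms are nonnegative, so $t\geq2$. Applying (b) to an edge that misses $u$ shows that the sum is at least $r-1$, a contradiction.

\medskip
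\noindent\emph{Step 2: A lower bound for $x$.} By Step 1 and Lemma~\ref{lem:count}(2), we have $x(u)\geq0$ for all $u$. Let $Z$ be the set of vertices with valence two and $x=0$. By (b), no two of them are adjacent. For $u\notin Z$, let $z(u)$ be the number of edges from $u$ to $Z$, and put $j=\min\{z(u),r-1\}$. Choose $j$ of these edges, and let $S$ consist of $u$ and their other endpoints. Then $\mu(S)\leq s+j$, so at least $r-j$ edges miss $S$. Lemma~\ref{lem:count}(2) gives $x(u)+1+j\geq n(S)\geq2j+1$. Hence
\[
x(u)\geq\min\{z(u),r-1\}.
\]

\medskip
\noindent\emph{Step 3: A weighted count.} For $u\notin Z$, put
\[
w(u)=x(u)+\gamma(u)+\val(u)-z(u)-4.
\]
The sum of $\val(u)-z(u)-4$ over $u\notin Z$ is $2h-4\nu$. So \eqref{eq:sums} gives
\begin{equation}\label{eq:weights}
\sum_{u\notin Z}w(u)\leq2r-11.
\end{equation}
Call a vertex small if its valence is at most $r$, and large otherwise. A small vertex $u\notin Z$ has $z(u)=0$ by (b), so (a) gives $w(u)=2\val(u)+2\gamma(u)-6\geq0$. A large vertex with $x(u)<r-1$ has $\val(u)\geq r+2$ by (a) and $z(u)\leq x(u)$ by Step 2, so $w(u)\geq r-2\geq0$. By \eqref{eq:sums}, at most one vertex has $x(u)\geq r-1$, and such a vertex has $w(u)\geq r-5\geq-3$.

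If there were two large vertices, the total weight would be at least $2r-7$. If an edge had only small endpoints, then by (b) they would be distinct, lie outside $Z$, and have combined weight at least $2r-6$. The total weight would then be at least $2r-9$. Both possibilities contradict \eqref{eq:weights}. So there is a single large vertex, and it meets all $h>s$ edges. This contradicts Step 1.
\end{proof}

\section{Graphs of large genus}

We turn to Theorem~\ref{thm:log}, beginning with the constructions.

\begin{prop}\label{prop:lower}
Let $r,k\geq1$ and $g\geq2$ be integers, and put $m=d-kr$.
\begin{enumerate}
\item If $m\leq g\leq(2^k-1)m$, then $\dim W^r_d\geq m$ on an open set of genus $g$ graphs without separating edges.
\item If $k=2t+1$ and $4\leq m\leq g\leq(2^{t+1}-1)(m-1)$, then the same holds on an open set of $3$-connected trivalent graphs.
\end{enumerate}
\end{prop}

\begin{proof}
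A \textbf{block of weight $k$} is a connected metric graph with a distinguished leaf $x$, its root, such that every vertex is contained in some divisor of $|kx|$. The other leaves are called tips. We use two operations on blocks.

To \emph{join} two blocks of weight $k$, identify their roots and attach a new root edge there. The result has weight $k$.

To \emph{close} a tip $y$, add an edge from $x$ to $y$ that is more than $k$ times as long as the whole block, and then attach a new root edge at $x$. The result has weight $k+1$. Indeed, a function $f$ on the old block with $kx+\divisor f\geq0$ is maximal at $x$ and has slopes at most $k$. Lemma~\ref{lem:extend} extends it over the added edge, using one more chip at $p=x$.

Now attach blocks of weight $k$ by their roots to the leaves of a tree, and call the result $\Gamma'$. Fix a point $x$ of the tree. For each vertex $q$ of $\Gamma'$, there is a function $f_q$ with $kx+\divisor f_q\geq q$. Form $\Gamma$ by joining the tips in pairs by $m$ edges, each more than $3kr$ times as long as $\Gamma'$, and let $p_i$ be in the middle third of the $i$th edge. Lemma~\ref{lem:extend} applies to any sum of $r$ of the functions $f_q$. The vertices form a rank determining set, so $krx+p_1+\cdots+p_m$ has rank at least $r$. The $m$ edges are independent, and hence $\dim W^r_d(\Gamma)\geq m$. All conditions on the lengths are open. It remains to choose the blocks and the tree. In what follows, we suppress 2-valent vertices.

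For (1), start with a single edge, which has weight 1. Given two blocks of equal weight with one tip each, join them and close one tip. Repeating this gives blocks of weight $k$ with one tip, of every genus from $0$ to $2^{k-1}-1$, in which every separating edge lies between the root and the tip. Take a plane tree with $2m$ leaves and trivalent interior vertices, and number the leaves cyclically. Attach one such block at each leaf, and pair tip $i$ with tip $i+m$. Every edge of the tree has at most $m$ consecutive leaves on one side, so it lies on a cycle. Thus $\Gamma$ is trivalent without separating edges, and its genus can be any integer from $m$ to $(2^k-1)m$.

For (2), start with a tripod, which has weight 1. Given two blocks of equal weight with two tips each, join them and close one tip of each. This gives blocks of weight $2t+1$ with two tips, of every even genus from $0$ to $2^{t+1}-2$. We claim that identifying the three leaves of such a block gives a 3-edge-connected graph. Substituting a block with this property for a trivalent vertex preserves 3-edge-connectivity, as this is the usual sum along a 3-edge cut. The graph produced at each step is a triangular prism with two vertices replaced by earlier blocks, so the claim follows by induction.

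Take a plane trivalent tree with $m$ leaves, and add a cycle through its leaves in their cyclic order. This is a Halin graph, so it is 3-connected. Replace each leaf of the tree by a block, with the root edge toward the tree, and use the $m$ edges of the cycle to pair the tips. The result is trivalent and 3-edge-connected, hence 3-connected. Its genus can be any $g\equiv m\pmod2$ from $m$ to $(2^{t+1}-1)m$. For the other parity, carry out the construction with $m-1$ and $d-1$, and add a chip that moves on an edge whose direction is not tangent to the resulting family.
\end{proof}

For the upper bound we count the paths along which chips can travel.

\begin{prop}\label{prop:upper}
Let $\Gamma$ be generic and $r\geq1$. If $W^r_d(\Gamma)$ is nonempty of dimension $m$, and $k=(d-m)/r$, then $g\leq21(2k+1)4^kd$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:general}, there is a $T$-general effective divisor $D$ of degree $d$ and rank at least $r$, with $\dim T=m$. Let $Z$ be the set of edges with $[e]\in V(D)$. The components of $\Gamma\smallsetminus Z$ have no separating edges. Contracting each of them to a point gives a graph without leaves, of genus $\dim V(D)\leq d$. In this graph, the valences that are at least three sum to at most $6d$.

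Let $B$ consist of the vertices in the support of $D$, the endpoints of edges with an interior chip of $D$, and the endpoints of edges of $Z$ that lie in components of valence at least three. Then $|B|\leq8d$.

We claim that, for any set $Y$ of vertices disjoint from $B$, the edges meeting $Y$ span a space of dimension at least $|Y|/2$ modulo $V(D)$. This dimension is additive over the components $P$ of $\Gamma\smallsetminus Z$, so we may assume $\emptyset\neq Y\subset P$. The valences in $P$ of the vertices of $Y$ sum to at least $3|Y|-2$. Suppose that removing $Y$ and its edges from $P$ leaves $c$ components. Each of them is joined to $Y$ by at least two edges, so the number $a$ of edges of $P$ meeting $Y$ is at least $(3|Y|-2+2c)/2$. The dimension in question is the drop in the first Betti number, which is $a-|Y|+1-c\geq|Y|/2$. This proves the claim.

Let $(q_1,\ldots,q_r)$ be any tuple of vertices, and choose $D'=D+\divisor f\geq q_1+\cdots+q_r$. Since $T\subset V(D)\cap V(D')$ and $\dim V(D')\leq d-r$, Lemma~\ref{lem:generic} shows that the edges where $f$ is nonconstant span at most $d-r-m$ dimensions modulo $V(D)$.

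If $q_i\notin B$, then $f$ increases from $q_i$ along some edge. It is convex on this edge, so it increases all the way to the next vertex. If that vertex is not in $B$, then $f$ has nonnegative order there, so it increases along another edge. Continuing, we get a path from $q_i$ to $B$ on which $f$ is strictly increasing. Construct these paths in order, and stop each one when it first reaches $B$ or an earlier path. Let $t_i\geq0$ be the number of edges in the $i$th path, and let $Y$ be the set of vertices on the paths that are not in $B$. Then $|Y|=\sum t_i$.

A vertex of $Y$ other than the $q_i$ lies on two edges of the paths, and these span its third edge. Each $q_i$ contributes at most one further dimension. By the claim,
\[
t_1+\cdots+t_r\leq N:=2(d-m)=2kr.
\]
Given the earlier paths, there are at most $|B|+N\leq10d$ choices for the vertex where the $i$th path stops. There are then at most $\frac32\cdot2^{t_i}$ choices for the path, and it determines $q_i$. Since $\Gamma$ has $2g-2$ vertices,
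\[
(2g-2)^r\leq(15d)^r\binom{N+r}{r}2^N\leq\big(15\,\mathrm{e}\,d\,(2k+1)4^k\big)^r.
\]
The proposition follows, since $k\geq1$ and $15\,\mathrm{e}<41$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
For (1), define $k$ as in Proposition~\ref{prop:upper}. Lemma~\ref{lem:martens} gives $k\geq2$, so $2^\ell\leq42(2k+1)4^k\leq64^k$. Hence $k\geq\ell/6$.

For (2), take $t=\lceil\ell\rceil+1$ and $k=2t+1$. Since $\ell\geq1$, we have $k\leq7\ell$, and so $m=d-kr\geq d/2\geq7$. Furthermore, $(2^{t+1}-1)(m-1)\geq2^{\ell+1}d/4=g$. Now apply Proposition~\ref{prop:lower}(2).
\end{proof}

\section{Failure of semicontinuity}

Our last examples are obtained by gluing graphs at a point. Let $(G,v)$ be a pointed metric graph of genus $\gamma$. For $\xi\in\Pic_0(G)$, let $N(\xi)$ be the set of pairs $(p,q)$ of nonnegative integers such that
\[
r\big(\xi+(\gamma-1+p-q)v\big)<p.
\]
This set is closed under increasing $p$ or $q$, so its complement $\lambda(\xi)$ is a Young diagram. Let $c(\xi)$ be the least $c$ such that $N(\xi)$ contains every pair with $p+q=c$. By Lemma~\ref{lem:martens}, the classes with $c(\xi)=c$ have codimension at least $c$ in $\Pic_0(G)$.

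Pflueger proved that, on a chain of loops with rationally independent edge lengths marked at a general point of the last loop, the classes for which $\lambda(\xi)$ contains a given diagram $\lambda$ have codimension $|\lambda|$, and do not exist if $|\lambda|>\gamma$ \cite[Theorem~1.3]{Pf}. We also need the following form of the known formula for ranks on a vertex gluing; compare \cite{AB,PS}.

\begin{lem}\label{lem:wedge}
If $G$ is obtained by gluing $G_1$ and $G_2$ at $v$, and $\xi_i\in\Pic_0(G_i)$, then $N(\xi_1+\xi_2)=N(\xi_1)+N(\xi_2)$.
\end{lem}

\begin{proof}
A class $D_1+D_2$ is effective exactly when $D_1+jv$ and $D_2-jv$ are both effective for some $j$. So it fails to be effective exactly when, for some $j$, neither $D_1+jv$ nor $D_2-(j+1)v$ is effective. Put $\eta_i(\chi)=r(\xi_i+(\gamma_i-1+\chi)v)+1$, and define $\eta$ likewise for $\xi_1+\xi_2$. Subtracting effective divisors of least possible degree shows that
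\[
\eta(\chi)=\min_{\chi_1+\chi_2=\chi}\big(\eta_1(\chi_1)+\eta_2(\chi_2)\big).
\]
By Riemann-Roch, $\eta_i(\chi)\geq\max\{0,\chi\}$. Hence $N(\xi_i)$ is the set of all integer pairs $(p,p-\chi)$ with $p\geq\eta_i(\chi)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semicont}]
Put $s=g-d+r$. If $r=0$ or $s\leq1$, then $\dim W^r_d$ is constant, by Riemann-Roch. Suppose $r\geq1$ and $s\geq2$. By Lemma~\ref{lem:martens}, the locus is always empty if $d<2r$, and it is finite if $d=2r$. Nonemptiness is a closed condition \cite[Theorem~1.6]{LPP}, so the dimension is upper semicontinuous in these cases.

Now let $m=d-2r\geq1$ and $h=r+s\geq3$. Let $H_t$ be the complete graph on four vertices $y,y',z,z'$, where the edge $yy'$ has length $t\geq0$ and the other edges have length 1. Mark the midpoint $v$ of $zz'$. Form $\Gamma_t$ by gluing the following $h-1$ pointed graphs at $v$: the graph $H_t$, a marked chain of $m$ loops as above, and $h-3$ circles. Then $\Gamma_t$ has genus $g$ and tends to $\Gamma_0$ as $t\to0$. Its Jacobian is the product of the Jacobians of these factors. By Lemma~\ref{lem:wedge}, a class $dv+\sum\xi_i$ has rank at least $r$ exactly when
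\begin{equation}\label{eq:criterion}
(r,s-1)\notin\sum_iN(\xi_i).
\end{equation}

Suppose $t>0$. On $H_t$ we have $K-2v\sim y+y'$, so $K-2v-x$ is effective for every point $x$ of the edge $yy'$. By Riemann-Roch, $x+2v$ has rank one. Thus every pair in $N(x-v)$ has $p+q\geq2$. On each circle take the zero class, and on the chain take any $\xi$ for which $\xi+(m-1)v$ is effective. For these classes, $(0,0)\notin N(\xi)$. Every pair in $\sum N(\xi_i)$ then has $p+q\geq h$, so \eqref{eq:criterion} holds. The choices form a family of dimension $1+(m-1)$, and so $\dim W^r_d(\Gamma_t)\geq m$.

It remains to prove $\dim W^r_d(\Gamma_0)<m$. Stratify the Jacobian of each factor by the finitely many possible sets $N(\xi_i)$. Suppose some product of strata satisfies \eqref{eq:criterion} and has codimension at most $h$. Write $N_i$, $\lambda_i$, and $c_i$ for its invariants. The set $\sum N_i$ contains every pair with $p+q\geq\sum c_i$, so $\sum c_i\geq h$. It follows that $\sum c_i=h$, and that the $i$th stratum has codimension exactly $c_i$. Moreover,
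\begin{equation}\label{eq:corner}
\text{$N_i$ contains no pair $(p,q)$ with $p,q\leq1$ and $p+q<c_i$,}
\end{equation}
since otherwise $(r-p,s-1-q)$ would lie in $\sum_{j\neq i}N_j$.

There are only $h-1$ factors, so some $c_i$ is at least two. By \eqref{eq:corner}, the diagram $\lambda_i$ contains both $(1,0)$ and $(0,1)$. It also contains a pair with $p+q=j$ for each $j<c_i$, so $|\lambda_i|>c_i$. By Pflueger's theorem this factor is not the chain, and it is not a circle, because $c_i\geq2$. So it is $H_0$, on which $K-2v\sim2y$.

Since $(0,1)\in\lambda_i$, each class in the stratum has the form $x-v$ for a point $x$. Since $(1,0)\in\lambda_i$, the class $2y-x$ is effective. Dhar's burning algorithm shows that neither $2y$ nor $y+v$ is equivalent to another effective divisor on $H_0$. Hence the stratum is the single class $y-v$, and $c_i=3$. But $y+v$ has rank zero, so $(1,1)\in N_i$. This contradicts \eqref{eq:corner}.
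\end{proof}

\end{document}
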